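\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient estimates for bounded Laplacians]{A monotonicity proof of gradient estimates for bounded Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Coulhon and Hua proved an $\ell^p$ interpolation inequality and an $\ell^p$ gradient estimate for the heat semigroup, $1<p\le2$, on every graph with a bounded Laplacian. We give a short, self-contained proof with explicit constants. The main observation is that the $\ell^p$ norm of the pair $(u,(p-1)t\Delta u)$ does not increase along the heat flow. No pseudo-gradient and no theorem on analytic semigroups is needed. We also give short proofs of their results on Littlewood-Paley-Stein functions and on Riesz transforms under a spectral gap.
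\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete Riemannian manifold, the $L^p$ boundedness of the Riesz transform $\nabla\Delta^{-1/2}$ has two weaker companions,
\[
\||\nabla f|\|_p^2\le C\|f\|_p\|\Delta f\|_p
\qquad\text{and}\qquad
\||\nabla e^{-t\Delta}f|\|_p\le Ct^{-1/2}\|f\|_p .
\]
For $1<p\le2$ both hold without any geometric assumption \cite{CD03}. The same has recently been shown for the Riesz transform itself \cite{CJLL26}.

On graphs, Dungey \cite{Dun08} obtained the two inequalities under a local doubling condition. Chen, Coulhon and Hua \cite{CCH20} showed that a bounded Laplacian is enough, provided that the gradient is measured on edges. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Setting}

Let $G=(V,E,\nu,\mu)$ be a connected, locally finite graph with at least one edge. It carries vertex weights $\nu_x>0$ and edge weights $\mu_{xy}=\mu_{yx}>0$, and we put $\mu_{xy}=0$ if $\{x,y\}\notin E$. Its Laplacian is
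\[
\Delta f(x)=\frac1{\nu_x}\sum_y\mu_{xy}\bigl(f(x)-f(y)\bigr).
\]
Our standing assumption is
\begin{equation}\label{BLap}\tag{$BLap$}
M:=\sup_{x\in V}\frac1{\nu_x}\sum_y\mu_{xy}<\infty .
\end{equation}
Fix an orientation of each edge, and set $Df(e)=f(y)-f(x)$ for $e=(x,y)$. The gradient on vertices is given by
\[
|\nabla f|^2(x)=\frac1{2\nu_x}\sum_y\mu_{xy}|f(x)-f(y)|^2 .
\]

\medskip
\noindent{\bf Notation:} We write $\|\cdot\|_p$ and $\ip{\cdot}{\cdot}$ for the norm and the pairing, taken with respect to $\nu$ for functions on $V$ and to $\mu$ for functions on $E$. Functions take values in $\R$ or in the Euclidean plane $\R^2$, and linear operators act on each coordinate. We put $p'=p/(p-1)$. The space of finitely supported real functions on $V$ is $\mathcal C_0(V)$, and $\sigma(\Delta)$ is the spectrum of $\Delta$ on $\ell^2(V,\nu)$.

\subsection{Main results}

The following is \cite[Theorem~1.1]{CCH20}, with explicit constants and for all $f\in\ell^p$.

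\begin{thm}\label{thm:main}
Let $G$ satisfy \eqref{BLap} and let $p\in(1,2]$. For all $f\in\ell^p(V,\nu)$ and $t>0$,
\begin{equation}\label{MI}\tag{$MI_p$}
\|Df\|_p^2\le\frac{M^{2/p-1}}{p-1}\,\|f\|_p\|\Delta f\|_p,
\end{equation}
\begin{equation}\label{Gp}\tag{$G_p$}
\|De^{-t\Delta}f\|_p\le\frac{M^{1/p-1/2}}{p-1}\,t^{-1/2}\|f\|_p .
\end{equation}
\end{thm}

The powers of $M$ are forced, as one sees by multiplying $\nu$ by a constant.

The proof in \cite{CCH20} introduces Dungey's pseudo-gradient $pf\Delta f-f^{2-p}\Delta(f^p)$ for $f\ge0$, compares it with $|Df|^2$ by symmetrization, and runs an argument of Stein along the heat flow. It then reaches \eqref{Gp} by quoting Stein's theorem that symmetric Markov semigroups are analytic on $L^p$ \cite[Chapter~III]{Ste70}. Li and Wang \cite{LW17} treat signed functions and non-local Dirichlet forms with the same two tools. For normalized Laplacians, Z.~Wang \cite{Wan26} has proved the stronger result that $D\Delta^{-1/2}$ is bounded on $\ell^p$, by an obstacle decomposition and Marcinkiewicz interpolation. To deduce \eqref{Gp} from it one still needs an $\ell^p$ bound for $\Delta^{1/2}e^{-t\Delta}$, which is supplied by analyticity.

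Our proof consists of one calculus lemma and two summations by parts. The first summation gives \eqref{MI}. The second shows that, for $u=e^{-t\Delta}f$,
\begin{equation}\label{mono}
\sum_x\nu_x\bigl(u^2+(p-1)^2t^2(\Delta u)^2\bigr)^{p/2}(x)
\quad\text{is non-increasing in }t.
\end{equation}
This takes the place of the analyticity theorem, and \eqref{Gp} follows at once.

The first summation is the classical test against $|f|^{p-2}f$. It underlies Stein's argument and the Hardy--Stein identity of \cite{BBL16}. The calculus lemma contains a crude form of the sector inequality of Liskevich and Perelmuter \cite{LP95}, and we prove it by means of the Jacobian, as in \cite{HKV16}. In those papers the inequality bounds the numerical range of the generator. One then extends the semigroup to complex times and estimates $t\Delta e^{-t\Delta}$ by Cauchy's formula. Our contribution is to bypass these steps with \eqref{mono}, of which we know no earlier appearance. Time-weighted Lyapunov functionals are of course an old device, and $L^p$-dissipativity of systems is studied in \cite{CM06}. The expression $u^2+(t\Delta u)^2$ occurs as a weight in the square function estimates of Lai, Li and Li \cite{LLL26}.

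\medskip

The remaining theorems of \cite{CCH20} also have short proofs. For $a\in\R$, consider the Littlewood-Paley-Stein function
\[
\HH_af(e)=\Bigl(\int_0^\infty e^{at}|De^{-t\Delta}f(e)|^2\,dt\Bigr)^{1/2},\qquad e\in E.
\]

\begin{thm}\label{thm:LPS}
Let $G$ satisfy \eqref{BLap} and let $p\in(1,2]$. Put $\lambda_1=\inf\sigma(\Delta)$ and $\kappa=4\lambda_1(p-1)/p$. For all $f\in\ell^p(V,\nu)$,
\[
\|\HH_af\|_p\le K_a^{1/2}\,\frac{M^{1/p-1/2}}{p-1}\,\|f\|_p,
\]
where $K_a=1$ if $a\le0$, and $K_a=(1-a/\kappa)^{-1}$ if $0<a<\kappa$.
\end{thm}

Since $\kappa\ge2\lambda_1(p-1)$, this contains \cite[Theorem~1.2]{CCH20}. The last statement combines \cite[Theorems~1.3 and~1.4]{CCH20}.

\begin{thm}\label{thm:gap}
Let $G$ satisfy \eqref{BLap} and let $p\in(1,\infty)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\inf\sigma(\Delta)>0$;
\item[(b)] $0\in\sigma(\Delta)$ and $\inf\sigma_{\mathrm{ess}}(\Delta)>0$.
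\end{enumerate}
In case {\rm(a)} put $\Pi f=0$. In case {\rm(b)} one has $\nu(V)<\infty$, and we let $\Pi f$ be the $\nu$-average of $f$. Then, with constants independent of $f\in\mathcal C_0(V)$,
\[
\|Df\|_p\approx\|\Delta^{1/2}f\|_p\approx\|f-\Pi f\|_p .
\]
If $p\ge2$, then also $\||\nabla f|\|_p\le C\|\Delta^{1/2}f\|_p$.
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{s:main}, after the elementary facts of Section~\ref{s:prelim}. It does not depend on Sections~\ref{s:LPS} and~\ref{s:gap}, which treat the other two theorems.

\section{Preliminaries}\label{s:prelim}

By \eqref{BLap}, the operator $P=I-\Delta/M$ is given by a Markov kernel that is symmetric with respect to $\nu$. By Jensen's inequality it is a contraction on every $\ell^p$. Hence $\|\Delta\|_{p\to p}\le2M$, and $e^{-t\Delta}$ is given on every $\ell^p$ by the exponential series.

Let $1<p<\infty$. For an edge $e=(x,y)$ put $\hat f(e)=\max\{|f(x)|,|f(y)|\}$. Then \eqref{BLap} gives
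\begin{equation}\label{hat}
\|\hat f\|_p^p\le\sum_{x,y}\mu_{xy}|f(x)|^p\le M\|f\|_p^p .
\end{equation}
Grouping the terms $(x,y)$ and $(y,x)$ gives Green's formula
\begin{equation}\label{green}
\ip{\Delta f}{g}=\ip{Df}{Dg},\qquad f\in\ell^p,\ g\in\ell^{p'} .
\end{equation}
The sums involved converge absolutely by \eqref{hat} and H\"older's inequality.

Let $\phi(z)=|z|^{p-2}z$, with $\phi(0)=0$. It is the gradient of $|z|^p/p$, and $\|\phi(f)\|_{p'}=\|f\|_p^{p-1}$. If $t\mapsto w_t$ is a $C^1$ curve in $\ell^p$, then
\begin{equation}\label{chain}
\|w_t\|_p^p-\|w_0\|_p^p=p\int_0^t\ip{\partial_sw_s}{\phi(w_s)}\,ds .
\end{equation}
Indeed, the identity holds at each vertex. Fubini's theorem applies because $\|\partial_sw_s\|_p\|w_s\|_p^{p-1}$ is locally bounded.

Finally, for $p\in(1,2]$ and non-negative functions $A,B,H$, H\"older's inequality with exponents $2/(2-p)$ and $2/p$ shows that
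\begin{equation}\label{holder}
A^2\le B^{2-p}H\quad\Longrightarrow\quad\|A\|_p^2\le\|B\|_p^{2-p}\|H\|_1 .
\end{equation}

\section{A monotonicity argument on graphs}\label{s:main}

\begin{lemma}\label{lem:two}
Let $p\in(1,2]$ and $a,b\in\R^2$, and put $q=(a-b)\cdot(\phi(a)-\phi(b))$. Then
\begin{align}
(p-1)\,|a-b|^2&\le\max\{|a|,|b|\}^{2-p}\,q,\label{two1}\\
(p-1)\,|a-b|\,|\phi(a)-\phi(b)|&\le q.\label{two2}
\end{align}
\end{lemma}

\begin{proof}
Assume $a\ne b$. At $z\ne0$ the Jacobian of $\phi$ is symmetric, with eigenvalues $(p-1)|z|^{p-2}$ and $|z|^{p-2}$. Put $k=\int_0^1|b+s(a-b)|^{p-2}ds$. Since $p>1$, this is finite even when the segment from $b$ to $a$ meets the origin. Integrating the Jacobian along the segment gives
\[
q\ge(p-1)k|a-b|^2,\qquad|\phi(a)-\phi(b)|\le k|a-b| .
\]
These two bounds give \eqref{two2}. The first one gives \eqref{two1}, because $k\ge\max\{|a|,|b|\}^{p-2}$.
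\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By \eqref{two1}, on every edge
\begin{equation}\label{edge}
(p-1)|Df|^2\le\hat f^{\,2-p}\,Df\cdot D\phi(f),
\end{equation}
and $Df\cdot D\phi(f)\ge0$. Hence \eqref{holder}, \eqref{green} and \eqref{hat} give
\[
(p-1)\|Df\|_p^2\le\|\hat f\|_p^{2-p}\ip{\Delta f}{\phi(f)}
\le M^{2/p-1}\|f\|_p^{2-p}\,\|\Delta f\|_p\|f\|_p^{p-1}.
\]
This is \eqref{MI}.

Now let $u=e^{-t\Delta}f$ and consider the $\R^2$-valued function
\[
w=\bigl(u,\ (p-1)t\Delta u\bigr),\qquad\text{for which}\qquad
\partial_tw=(p-1)\Delta(0,u)-\Delta w .
\]
Since $u$ is a coordinate of $w$, we have $|D(0,u)|\le|Dw|$. By \eqref{green} and \eqref{two2},
\[
\ip{\partial_tw}{\phi(w)}
\le\sum_{e\in E}\mu_e\Bigl((p-1)|Dw|\,|D\phi(w)|-Dw\cdot D\phi(w)\Bigr)(e)\le0 .
\]
By \eqref{chain}, $\|w\|_p$ is therefore non-increasing, which is \eqref{mono}. At $t=0$ it equals $\|f\|_p$. Looking at each coordinate of $w$, we get
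\[
\|u\|_p\le\|f\|_p,\qquad\|\Delta u\|_p\le\frac{\|f\|_p}{(p-1)t}.
\]
Applying \eqref{MI} to $u$ now gives \eqref{Gp}.
\end{proof}

\section{Littlewood-Paley-Stein functions}\label{s:LPS}

We follow Stein's scheme, as do \cite{CDL03,Dun08,CCH20}, but start directly from \eqref{edge}. The scheme needs Stein's inequality \cite{Ste70} for the maximal function $f^*=\sup_{t\ge0}|e^{-t\Delta}f|$, and we include a proof. It is Rota's argument \cite{Rot62} combined with Burkholder's function for Doob's inequality \cite{Bur91}, written without martingales.

\begin{lemma}\label{lem:max}
For $p\in(1,2]$ and $f\in\ell^p(V,\nu)$, one has $\|f^*\|_p\le p'\|f\|_p$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and $n\ge1$. The operator $T=e^{-\tau\Delta}=e^{-M\tau}e^{M\tau P}$ is a symmetric Markov operator, so we may assume $f\ge0$. Put $f_k=T^kf$ and define
\[
m_n=f_n,\qquad m_k=\max\{f_k,Tm_{k+1}\}\quad(0\le k<n).
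\]
Then $m_k\in\ell^p$, and $m_0\ge T^km_k\ge T^{2k}f$ for $0\le k\le n$.

For $m,s\ge0$ let $B(m,s)=m^p-p'm^{p-1}s$. Since $\partial_mB=pm^{p-2}(m-s)$, we have $B(\max\{m,s\},s)\le B(m,s)$. By concavity, $(Tm_{k+1})^{p-1}\ge T(m_{k+1}^{p-1})$. So the numbers $b_k=\sum_x\nu_xB(m_k(x),f_k(x))$ satisfy
\[
b_k\le\|Tm_{k+1}\|_p^p-p'\ip{(Tm_{k+1})^{p-1}}{f_k}
\le\|m_{k+1}\|_p^p-p'\ip{m_{k+1}^{p-1}}{Tf_k}=b_{k+1}.
\]
Thus $b_0\le b_n=(1-p')\|f_n\|_p^p\le0$. This means $\|m_0\|_p^p\le p'\ip{m_0^{p-1}}{f}$, and H\"older's inequality yields
\[
\Bigl\|\max_{0\le k\le n}e^{-2k\tau\Delta}f\Bigr\|_p\le\|m_0\|_p\le p'\|f\|_p .
\]
Take $\tau=2^{-j}$ and $n=4^j$, and let $j\to\infty$. Monotone convergence and continuity in $t$ finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:LPS}]
Since $\HH_af\le\HH_0f$ for $a\le0$, we may assume $a\ge0$. Put $u=e^{-t\Delta}f$, $F(t)=\|u\|_p^p$ and $J(t)=p\ip{Du}{D\phi(u)}\ge0$. By \eqref{chain} and \eqref{green}, $F$ is a primitive of $-J$. Applying \eqref{edge} to $u$ and integrating in time, we get
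\[
(p-1)(\HH_af)^2\le\bigl(\widehat{f^*}\bigr)^{2-p}\int_0^\infty e^{at}\,Du\cdot D\phi(u)\,dt .
\]
By \eqref{holder}, \eqref{hat} and Lemma~\ref{lem:max},
\[
p(p-1)\|\HH_af\|_p^2\le M^{2/p-1}\bigl(p'\|f\|_p\bigr)^{2-p}\int_0^\infty e^{at}J\,dt .
\]
As $(p')^{2-p}\le p'$, it remains to bound the last integral by $K_aF(0)$. This is clear for $a=0$.

Let $0<a<\kappa$. For real $\alpha<\beta$, the Cauchy--Schwarz inequality gives the Stroock--Varopoulos inequality (see \cite{Var85})
\[
\bigl(|\beta|^{p/2}-|\alpha|^{p/2}\bigr)^2
\le\frac{p^2}4\Bigl(\int_\alpha^\beta|s|^{p/2-1}ds\Bigr)^2
\le\frac{p^2}{4(p-1)}(\beta-\alpha)\bigl(\phi(\beta)-\phi(\alpha)\bigr).
\]
Hence $J\ge\frac{4(p-1)}p\|D(|u|^{p/2})\|_2^2\ge\kappa F$. Integrating by parts, we find for every $R>0$
\[
\int_0^Re^{at}J\,dt\le F(0)+a\int_0^Re^{at}F\,dt\le F(0)+\frac a\kappa\int_0^Re^{at}J\,dt .
\]
Absorb the last term and let $R\to\infty$.
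\end{proof}

\section{Riesz transforms and spectral gap}\label{s:gap}

As in \cite{CD99,JKW10}, we transfer exponential decay from $\ell^2$ to $\ell^p$ by the Riesz--Thorin theorem. A binomial series then does the rest, so the Cheeger constant and the Sobolev inequality used in \cite{CCH20} are not needed.

\begin{proof}[\bf Proof of Theorem~\ref{thm:gap}]
By \eqref{green} and connectedness, the kernel of $\Delta$ in $\ell^2$ consists of the constants that belong to $\ell^2$. In case (b), $0$ is an isolated point of $\sigma(\Delta)$, hence an eigenvalue, and so $\nu(V)<\infty$. In both cases $\Pi$ is the orthogonal projection onto this kernel and is a contraction on every $\ell^r$. Moreover $\sigma(\Delta)\subset\{0\}\cup[\lambda,2M]$ for some $\lambda\in(0,M]$.

Put $L=I-\Delta/(2M)=(I+P)/2$. The norm of $L^n(I-\Pi)$ is at most $(1-\lambda/(2M))^n$ on $\ell^2$, and at most $2$ on $\ell^1$ and $\ell^\infty$. By the Riesz--Thorin theorem, its norm on $\ell^p$ decays geometrically in $n$. Therefore the series
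\[
S=(2M)^{-1/2}\sum_{n\ge0}\binom{2n}{n}4^{-n}L^n(I-\Pi)
\]
converges in operator norm on both $\ell^p$ and $\ell^2$. By the spectral theorem, $S$ is $\Delta^{-1/2}$ on the orthogonal complement of the kernel, and $0$ on the kernel. Thus, for $f\in\mathcal C_0(V)$,
\[
\Delta^{1/2}f=S\Delta f,\qquad f-\Pi f=S\Delta^{1/2}f .
\]
By \eqref{hat}, $D$ is bounded on $\ell^p$ and on $\ell^{p'}$. By \eqref{green} and duality, this implies $\|\Delta f\|_p\le C\|Df\|_p$. Since $Df=D(f-\Pi f)$, we obtain
\[
\|f-\Pi f\|_p\le C_1\|\Delta^{1/2}f\|_p\le C_2\|\Delta f\|_p\le C_3\|Df\|_p\le C_4\|f-\Pi f\|_p ,
\]
which proves the equivalences. Finally, if $p\ge2$, H\"older's inequality at each vertex and \eqref{BLap} give $\||\nabla f|\|_p^p\le(M/2)^{p/2-1}\|Df\|_p^p$. The last assertion follows.
\end{proof}

\end{document}
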